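\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ep}{\varepsilon}

\title{A short proof of the uniqueness of\\ outer actions of $\Z^N$ on $\Ot$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matui's theorem that $\Ot$ carries only one
outer action of $\Z^N$ up to cocycle conjugacy.
The proof uses neither the Rohlin property nor $KK$-theory,
and it works for all poly-$\Z$ groups.
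\end{abstract}

\section{Introduction}

The classification of outer actions on the Cuntz algebra $\Ot$ was carried out
for $\Z$ by H. Nakamura (\cite{N}) and for $\Z^N$ by H. Matui (\cite{M}):
there is a single cocycle conjugacy class.
Matui's proof combines a Rohlin type theorem,
a cohomology vanishing theorem based on Lipschitz families of unitaries over the $N$-cube,
and the Evans-Kishimoto intertwining argument.
M. Izumi and Matui found a second proof, through equivariant versions of the theorems of
Kirchberg, Phillips and Nakamura, and extended it to poly-$\Z$ groups (\cite{IM1},\cite{IM2}).
G. Szab\'o obtained a further extension from a relative Rohlin type theorem and
his theory of strongly self-absorbing actions (\cite{S3}).
The result also follows from the dynamical Kirchberg-Phillips theorem of
J. Gabe and Szab\'o together with the Baum-Connes machinery (\cite{GS}).
Without Rohlin towers or $KK$-theory, Szab\'o proved uniqueness for all amenable groups
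under the extra hypothesis that the actions absorb the trivial action on $\Ot$
(\cite[Theorem C]{S2}, see also \cite{Su}).
That hypothesis can fail for finite groups,
and verifying it for $\Z^N$ is the main difficulty.

In this paper we prove Matui's theorem directly from four classical facts,
which are listed in Section 2. None of them concerns group actions, apart from
Kishimoto's lemma on a single outer automorphism.
Everything else is proved here.

Section 3 contains the main step:
every cocycle in the central sequence algebra is a coboundary.
We first show this for cocycles homotopic to the trivial one, for any amenable group,
by an explicit formula (Proposition \ref{homotopy}).
This replaces both the Rohlin type theorem and the Lipschitz estimates of \cite{M}.
The general case then follows by an induction in which
only one unitary has to be connected to $1$ at each stage.

In Section 4 we use cohomology vanishing to embed any outer action
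into the central sequence algebra of any other.
In Section 5 a one-sided intertwining shows that two outer actions $\alpha$ and $\beta$
are both cocycle conjugate to $\alpha\otimes\beta$.

The closest earlier work is \cite{S2}, and several of our devices are borrowed.
The F\o lner average in Lemma \ref{dominate} is that of \cite[Lemma 2.3]{S2},
and it is also basic to \cite{GS}.
Taking a direct sum along a homotopy is a technique from the classification of homomorphisms
(see \cite{P}); Szab\'o adapted Phillips's argument to group actions in \cite[Section 6]{S2}.
We cancel the resulting summand as J. Cuntz does for infinite projections (\cite{C2}).
The inductions in Theorem \ref{vanish} and Proposition \ref{embed} use ideas from
\cite[Lemmas 4.2 and 5.1]{M}.
The passage from an approximately inner flip to absorption is the usual McDuff type argument,
see \cite[Proposition 2.3.5]{R3} and, for actions, \cite{S1}.
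Our contribution is the observation that these devices alone suffice.

\section{Preliminaries}

Groups are countable and discrete, with neutral element $e$.
Homomorphisms between $C^*$-algebras are unital, and
$\U(A)$ is the unitary group of $A$.

Let $\alpha$ be an action of $G$ on a unital $C^*$-algebra $A$.
It is \emph{outer} if no $\alpha_g$ with $g\neq e$ is inner.
For a subgroup $H$, we write $A^H$ for the algebra of $H$-invariant elements.
A \emph{cocycle} is a map $u:G\to\U(A)$ with $u_{gh}=u_g\alpha_g(u_h)$.
It is a \emph{coboundary} if $u_g=v\alpha_g(v^*)$ for some $v\in\U(A)$ and all $g$.
An action $\beta$ on $B$ is \emph{cocycle conjugate} to $\alpha$ if there are
an isomorphism $\varphi:B\to A$ and a cocycle $u$ for $\alpha$ with
$\varphi\circ\beta_g=\Ad u_g\circ\alpha_g\circ\varphi$ for all $g$.
This is an equivalence relation.

The trivial group is \emph{poly-$\Z$ of length $0$}.
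A group $G$ is \emph{poly-$\Z$ of length $N$} if it has a normal subgroup $H$,
poly-$\Z$ of length $N-1$, with $G/H\cong\Z$.
Such groups are solvable, hence amenable.
In inductions on the length, $H$ denotes this subgroup and
$\xi\in G$ an element that generates $G/H$.
The reader may keep to $G=\Z^N$ and $H=\Z^{N-1}$.

\begin{rem}\label{quotient}
A cocycle $u$ with $u|_H=1$ satisfies $u_{gh}=u_g$ and $\alpha_h(u_g)=u_{hg}=u_g$ for $h\in H$.
So it is the same thing as a cocycle for the action of $G/H\cong\Z$ on $A^H$.
Hence $u\mapsto u_\xi$ is a bijection from such cocycles onto $\U(A^H)$,
and each $u_g$ depends continuously on $u_\xi$.
\end{rem}

Fix a free ultrafilter $\omega$ on $\N$.
For a separable unital $C^*$-algebra $A$, let $A^\omega$ be the norm ultrapower and
$A_\omega=A^\omega\cap A'$ the central sequence algebra.
An action $\alpha$ on $A$ induces actions on both, again written $\alpha$.
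We use the two standard diagonal arguments
(cf.\ \cite[Section 1]{S2} and \cite[Lemma 5.3]{O}).
\begin{itemize}
\item[(D1)] Consider countably many equations in finitely many unknown contractions $x_i$,
given by $*$-polynomials in the $\alpha_g(x_i)$ with coefficients in $A^\omega$.
If every finite subfamily has arbitrarily good approximate solutions in $A^\omega$,
then the whole family has an exact solution in $A^\omega$.
The same holds in $A_\omega$, since commuting with $A$ amounts to countably many such equations.
\item[(D2)] If $D\subset A_\omega$ is a separable invariant unital subalgebra and
$X\subset A^\omega$ is separable,
then there is an equivariant homomorphism $D\to A_\omega\cap X'$.
\end{itemize}
For (D1), take representing sequences $x^{(m)}$ whose $n$-th terms solve
the first $m$ equations within $1/m$ for all $n$ in some $\Omega_m\in\omega$,
and put $x(n)=x^{(m)}(n)$ for the largest $m\leq n$ with $n\in\Omega_m$.
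For (D2), let $\{x_i\}$ be a countable invariant $*$-algebra of sequences over $\Q+\sqrt{-1}\,\Q$
representing a dense subset of $D$, and let $\{y_j\}$ represent a dense subset of $A\cup X$.
Choose $k(n)$ with $\|x_i(k(n))\|<\|x_i\|_{A^\omega}+1/n$ and
$\|[x_i(k(n)),y_j(n)]\|<1/n$ for $i,j\leq n$, and send $x_i$ to $(x_i(k(n)))_n$.

The algebra $\Ot$ is generated by isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$.
We quote the following results.
\begin{itemize}
\item[(F1)] $\Ot$ is simple, nuclear and purely infinite.
In particular, every non-zero hereditary subalgebra contains
the range projection of an isometry (\cite{C1},\cite{C2}).
\item[(F2)] $\Ot\otimes\Ot\cong\Ot$, and $\Ot$ embeds unitally into $(\Ot)_\omega$
(Elliott, see \cite{R2}).
\item[(F3)] Every automorphism of $\Ot$ is approximately inner (\cite[Theorem 3.6]{R1}).
\item[(F4)] If $\theta$ is an outer automorphism of a simple unital $C^*$-algebra $A$,
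$a\in A$, and $p\in A$ is a non-zero projection, then
\[ \inf\{\|xa\theta(x)\|\mid x\in pAp,\ x\geq0,\ \|x\|=1\}=0 \]
(\cite[Lemma 1.1]{K}).
\end{itemize}

\section{Cohomology vanishing}

In this section $\alpha$ is an outer action of a group $G$ on $A\cong\Ot$.
The first lemma is known for all unital Kirchberg algebras
(see \cite[Lemma 3]{N} and \cite[Lemma 3.4]{IM1}).
For $\Ot$ it has a direct proof.

\begin{lem}\label{wander}
There is an isometry $s\in A_\omega$ with $s^*\alpha_g(s)=0$ for all $g\neq e$.
\end{lem}
\begin{proof}
Let $s_1,s_2$ generate $A$, and consider the endomorphism
$\lambda(x)=s_1xs_1^*+s_2xs_2^*$ of $A^\omega$.
Fix $n\in\N$ and let $p$ be the range projection of $s_1^ns_2$.
Then $p\lambda^k(p)=0$ for $1\leq k\leq n$,
because the $(n+1)$-st letter of the word $1^n2$ is $2$,
while that of $\mu1^n2$ is $1$ for every word $\mu$ of length $k$.

Given $a\in A$, $g\neq e$ and $0<\delta<1$,
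take $x\in pAp$ as in (F4) with $\|xa\alpha_g(x)\|<\delta$.
By (F1), the hereditary subalgebra generated by $(x-1+\delta)_+$
contains a non-zero projection $q$.
Then $q\leq p$ and $\|qx-q\|\leq\delta$, so $\|qa\alpha_g(q)\|\leq(1+2\|a\|)\delta$.
Repeating this under $q$, we can treat finitely many pairs $(a,g)$ at once,
and the final projection dominates the range projection of an isometry.
So (D1) gives an isometry $t\in A^\omega$ with
\[ pt=t,\qquad t^*a\alpha_g(t)=0\quad(a\in A,\ g\neq e). \]

The isometries $t,\lambda(t),\dots,\lambda^n(t)$ have mutually orthogonal ranges.
Hence $s=n^{-1/2}\sum_{k=0}^{n-1}\lambda^k(t)$ is an isometry with
$\|\lambda(s)-s\|\leq2/\sqrt n$.
It lies in the linear span of $AtA$, so $s^*\alpha_g(s)=0$ for $g\neq e$.
Since $s_is=\lambda(s)s_i$ and $ss_i^*=s_i^*\lambda(s)$,
it commutes with $s_i$ and $s_i^*$ within $2/\sqrt n$.
As $n$ is arbitrary, (D1) finishes the proof.
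\end{proof}

A \emph{cocycle of size $k$} is a cocycle in $M_k(A_\omega)$ for the entrywise action.
We write $1$ for the trivial cocycle of size one and $\oplus$ for the block diagonal sum.
If $u$ and $v$ have sizes $k$ and $l$, and $T$ is an $l\times k$ matrix over $A_\omega$,
then $T:u\to v$ means that
\[ v_g\alpha_g(T)=Tu_g\quad\text{for all }g\in G. \]
Such intertwiners can be added and composed, and $T^*:v\to u$.
We call $T$ an isometry if $T^*T=1_k$.
A cocycle $u$ of size one is a coboundary exactly when there is a unitary $w:1\to u$.

\begin{lem}\label{dominate}
Let $G$ be amenable.
For any cocycles $u$ of size $k$ and $v$ of size one, there is an isometry $T:u\to v$.
\end{lem}
\begin{proof}
By (F2), there is a $1\times k$ matrix $R$ over $A_\omega$ with $R^*R=1_k$.
Take $s$ from Lemma \ref{wander}.
By (D2), we may assume that all $\alpha_g(s)$ and $\alpha_g(s^*)$ commute with all $v_h$.
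Then the rows $T_h=v_h\alpha_h(sR)u_h^*$ satisfy
\[ T_g^*T_h=\delta_{g,h}1_k,\qquad v_g\alpha_g(T_h)u_g^*=T_{gh}. \]
For a non-empty finite set $K\subset G$,
it follows that $T=|K|^{-1/2}\sum_{h\in K}T_h$ is an isometry with
\[ \|v_g\alpha_g(T)u_g^*-T\|^2=|gK\mathbin\triangle K|/|K|. \]
Let $K$ run through a F\o lner sequence and apply (D1).
\end{proof}

The next proposition takes the place of the Rohlin property.

\begin{prop}\label{homotopy}
Let $G$ be amenable.
If a cocycle $u$ in $A_\omega$ is joined to $1$ by a path of cocycles in $A_\omega$
which is norm continuous at each $g\in G$, then $u$ is a coboundary.
\end{prop}
\begin{proof}
Let $S\subset G$ be finite and $\ep>0$.
By (D1), it suffices to find $w\in\U(A_\omega)$ with $\|u_g\alpha_g(w)-w\|<\ep$ for $g\in S$.

Choose cocycles $1=u^0,u^1,\dots,u^{k+1}=u$ on the path, with $k\geq1$, such that
$\|u^{j+1}_g-u^j_g\|<\ep$ for all $j$ and $g\in S$.
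Put $r=u^1\oplus\dots\oplus u^k$.
A cyclic permutation matrix $P$ conjugates $1\oplus r$ to
$u^k\oplus u^0\oplus\dots\oplus u^{k-1}$, and therefore
\begin{equation}\label{cyclic}
\|(u\oplus r)_g\,P\,(1\oplus r)_g^*-P\|<\ep\quad(g\in S).
\end{equation}

It remains to remove $r$.
Lemma \ref{dominate} gives isometries
\[ T=(t_0,\ t_1):1\oplus r\to1,\qquad y:1\to u, \]
where $t_0:1\to1$ and $t_1:r\to1$ are the two blocks of $T$. Define
\[ T'=(yt_0y^*+1-yy^*,\ yt_1):u\oplus r\to u. \]
Since $t_0$ and $t_1$ are isometries with $t_0^*t_1=0$,
the row $T'$ is an isometry, and $1-T'T'^*=y(1-TT^*)y^*$.
Thus $y(1-TT^*):1\to u$ is a partial isometry from $1-TT^*$ to $1-T'T'^*$, and
\[ w=T'PT^*+y(1-TT^*) \]
is a unitary in $A_\omega$.
As $\alpha_g(P)=P$, the intertwining relations give
\[ u_g\alpha_g(w)-w=T'\bigl((u\oplus r)_g\,P\,(1\oplus r)_g^*-P\bigr)T^*. \]
For $g\in S$ this has norm less than $\ep$ by \eqref{cyclic}.
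\end{proof}

The paths will come from the following well-known fact
(see \cite[Lemma 5.1]{HR} for a quantitative form).

\begin{lem}\label{connected}
If a unitary $z$ in a unital $C^*$-algebra $D$ commutes with a unital copy of $\Ot$ in $D$,
then $z$ is connected to $1$ in $\U(D)$.
\end{lem}
\begin{proof}
For a projection $p$ in this copy,
let $c(p)$ be the class of $zp+1-p$ in the group of path components of $\U(D)$.
Then $c$ is homotopy invariant, and $c(p+q)=c(p)c(q)$ when $pq=0$.
Put $p_i=s_is_i^*$.
The projection $p_2$ is orthogonal and equivalent, hence homotopic,
to each of $p_1$, $s_1p_1s_1^*$ and $s_1p_2s_1^*$.
The last two add up to $p_1$, so $c(p_2)=c(p_1)=c(p_2)^2$.
Hence $c(p_1)$ and $c(p_2)$ are trivial, and so is their product, the class of $z$.
\end{proof}

\begin{thm}\label{vanish}
Let $\alpha$ be an outer action of a poly-$\Z$ group $G$ on $A\cong\Ot$.
Then every cocycle in $A_\omega$ is a coboundary.
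\end{thm}
\begin{proof}
The trivial group needs no argument, so assume that the theorem holds for $H$.

We claim that $\U((A_\omega)^H)$ is path connected.
Let $s_1,s_2$ generate a unital copy of $\Ot$ in $A_\omega$.
The unitaries $s_1\alpha_h(s_1^*)+s_2\alpha_h(s_2^*)$, $h\in H$, form a cocycle,
so they equal $v\alpha_h(v^*)$ for some $v\in\U(A_\omega)$.
Multiplying by $\alpha_h(s_i)$ gives $\alpha_h(v^*s_i)=v^*s_i$.
Thus $(A_\omega)^H$ contains a unital copy of $\Ot$.
By (D2) for $H$, this copy can be chosen to commute with any given unitary of $(A_\omega)^H$.
The claim follows from Lemma \ref{connected}.

Now let $u$ be a cocycle of $G$ in $A_\omega$.
There is $w\in\U(A_\omega)$ with $u_h=w\alpha_h(w^*)$ for $h\in H$.
Replacing $u_g$ by $w^*u_g\alpha_g(w)$, we may assume that $u|_H=1$.
By the claim and Remark \ref{quotient}, $u$ is joined to $1$ by a path of cocycles,
and Proposition \ref{homotopy} applies.
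\end{proof}

\section{Equivariant embeddings}

From now on $G$ is a poly-$\Z$ group,
and $\alpha$ and $\beta$ are outer actions of $G$ on $A\cong\Ot$ and $B\cong\Ot$.

\begin{lem}\label{flip}
Let $\gamma$ be an action of $G$ on a separable unital $C^*$-algebra $C$.
Let $\rho,\sigma:B\to C^\omega$ be equivariant homomorphisms with commuting ranges,
and let $X\subset C^\omega$ be a separable set commuting with both ranges.
Then there is an invariant unitary $w\in C^\omega\cap X'$ with $\Ad w\circ\rho=\sigma$.
\end{lem}
\begin{proof}
The action $\delta=\beta\otimes\beta$ on $B\otimes B\cong\Ot$ is outer.
Indeed, if a unitary implements $\delta_g$,
then a suitable slice $x\in B$ of it is non-zero and satisfies $xb=\beta_g(b)x$ for all $b\in B$.
Then $x^*x$ and $xx^*$ are central, hence scalar, so $\beta_g$ is inner and $g=e$.

By (F3), some unitary $z\in(B\otimes B)^\omega$ implements the flip on $B\otimes B$.
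The flip commutes with $\delta$, so $\delta_g(z)$ implements it too.
Hence $z^*\delta_g(z)$ is a cocycle in $(B\otimes B)_\omega$.
By Theorem \ref{vanish}, it equals $v\delta_g(v^*)$ for a unitary $v\in(B\otimes B)_\omega$.
Then $zv$ is invariant and still implements the flip.
Represent $zv$ by unitaries $z_n\in B\otimes B$.

Since $B$ is nuclear, $\Phi(b\otimes b')=\rho(b)\sigma(b')$ defines
an equivariant homomorphism $B\otimes B\to C^\omega\cap X'$.
As $n\to\omega$, the unitaries $\Phi(z_n)$ solve the equations
$\gamma_g(w)=w$ and $w\rho(b)=\sigma(b)w$ in the limit, for each $g$ and $b$.
Now apply (D1).
\end{proof}

\begin{prop}\label{embed}
There is an equivariant homomorphism $B\to A_\omega$.
\end{prop}
\begin{proof}
For the trivial group this is (F2).
Assume that $\pi:B\to A_\omega$ is $H$-equivariant.
Since $H$ is normal, so is $\pi'=\alpha_\xi\circ\pi\circ\beta_\xi^{-1}$.
By (D2), there is a third $H$-equivariant homomorphism $B\to A_\omega$
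whose range commutes with those of $\pi$ and $\pi'$.
Two applications of Lemma \ref{flip}, for the group $H$ and with $X=A$,
give a unitary $z\in(A_\omega)^H$ with $\Ad z\circ\pi'=\pi$.

Let $u$ be the cocycle with $u|_H=1$ and $u_\xi=z$ (Remark \ref{quotient}). The equality
\[ \Ad u_g\circ\alpha_g\circ\pi=\pi\circ\beta_g \]
holds for $g\in H\cup\{\xi\}$, hence for all $g\in G$.
By Theorem \ref{vanish}, $u_g=v\alpha_g(v^*)$ for some $v\in\U(A_\omega)$.
Then $\Ad v^*\circ\pi$ is $G$-equivariant.
\end{proof}

\section{Classification}

The intertwining below is that of \cite[Lemma 2.1]{S1}, written out in our case.

\begin{lem}\label{absorb}
The action $\alpha$ is cocycle conjugate to $\gamma=\alpha\otimes\beta$ on $C=A\otimes B$.
\end{lem}
\begin{proof}
Regard $A$ and $B$ as subalgebras of $C$, so that $A^\omega\subset C^\omega$.
Let $\pi:B\to A_\omega$ be as in Proposition \ref{embed}.
Apply Lemma \ref{flip} to $\pi$ and the inclusion $B\subset C^\omega$, with $X=A$.
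We get an invariant unitary $w\in C^\omega\cap A'$ with $w^*bw=\pi(b)$ for $b\in B$.
In particular $w^*Cw\subset A^\omega$.

Fix increasing sequences of finite sets
$\mathcal F_n\subset A$, $\mathcal G_n\subset C$ and $S_n\subset G$
whose unions are dense in $A$, dense in $C$ and equal to $G$, respectively.
From a sequence of unitaries representing $w$,
we choose $w_1,w_2,\ldots\in\U(C)$ one after another so that,
with $W_n=w_1w_2\cdots w_n$, the following hold.
\begin{enumerate}
\item $\|[w_n,a]\|<2^{-n}$ for $a\in\mathcal F_n$.
\item $\|\gamma_g(w_n)-w_n\|<2^{-n}$ for $g\in S_n$.
\item For each $c\in\mathcal G_n$ there is $a_{n,c}\in A$ with $\|W_n^*cW_n-a_{n,c}\|<2^{-n}$.
\end{enumerate}
After step $n$ we add the elements $a_{n,c}$ to all $\mathcal F_m$ with $m>n$.

By the first two conditions, the limits
\[ \varphi(a)=\lim_{n\to\infty}W_naW_n^*,\qquad u_g=\lim_{n\to\infty}W_n\gamma_g(W_n^*) \]
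exist for all $a\in A$ and $g\in G$.
Then $\varphi:A\to C$ is an isometric homomorphism, $u$ is a cocycle for $\gamma$, and
\[ \Ad u_g(\gamma_g(\varphi(a)))=\lim_{n\to\infty}W_n\alpha_g(a)W_n^*=\varphi(\alpha_g(a)). \]
The first and third conditions give $\|\varphi(a_{n,c})-c\|\leq2^{1-n}$ for $c\in\mathcal G_n$.
So $\varphi$ has dense range and is an isomorphism.
\end{proof}

\begin{thm}\label{main}
Let $G$ be $\Z^N$, or more generally a poly-$\Z$ group.
Then all outer actions of $G$ on $\Ot$ belong to one cocycle conjugacy class.
\end{thm}
\begin{proof}
Let $\alpha$ and $\beta$ be outer.
By Lemma \ref{absorb}, they are cocycle conjugate to
$\alpha\otimes\beta$ and $\beta\otimes\alpha$, respectively,
and the flip conjugates these two actions.
\end{proof}

\begin{rem}
Two further results of \cite{M} follow at once.

(1) The cocycle in Theorem \ref{main} can be taken within $\ep$ of $1$
on a given finite set $S\subset G$ (\cite[Remark 5.3]{M}).
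In Lemma \ref{absorb}, take $S\subset S_1$ and use the bound $2^{-n-1}\ep$ in the second condition.
This gives $(\varphi,u)$ for $\alpha$, and likewise $(\varphi',u')$ for $\beta$,
with $u_g$ and $u'_g$ within $\ep/2$ of $1$ on $S$.
The isomorphism $\varphi^{-1}\circ\varphi'$ and the cocycle $\varphi^{-1}(u'_gu_g^*)$ are as required.

(2) Outer actions of $\Z^N$ on $\Ot$ have the Rohlin property (\cite[Theorem 4.7]{M}),
even with a single tower.
For a finite quotient $Q$ of $G$, choose isometries $s_q\in A_\omega$, $q\in Q$,
with $\sum_qs_qs_q^*=1$.
By Theorem \ref{vanish}, the cocycle $\sum_qs_{gq}\alpha_g(s_q^*)$ equals $v\alpha_g(v^*)$
for some $v\in\U(A_\omega)$.
The projections $f_q=v^*s_qs_q^*v$ then sum to $1$ and satisfy $\alpha_g(f_q)=f_{gq}$.
\end{rem}

\begin{thebibliography}{IM2}

\bibitem[C1]{C1}
J. Cuntz,
\textit{Simple $C^*$-algebras generated by isometries},
Comm. Math. Phys. 57 (1977), 173--185.

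\bibitem[C2]{C2}
J. Cuntz,
\textit{$K$-theory for certain $C^*$-algebras},
Ann. of Math. 113 (1981), 181--197.

\bibitem[GS]{GS}
J. Gabe and G. Szab\'o,
\textit{The dynamical Kirchberg-Phillips theorem},
Acta Math. 232 (2024), arXiv:2205.04933.

\bibitem[HR]{HR}
U. Haagerup and M. R\o rdam,
\textit{Perturbations of the rotation $C^*$-algebras and of the Heisenberg commutation relation},
Duke Math. J. 77 (1995), 627--656.

\bibitem[IM1]{IM1}
M. Izumi and H. Matui,
\textit{$\Z^2$-actions on Kirchberg algebras},
Adv. Math. 224 (2010), arXiv:0902.0194.

\bibitem[IM2]{IM2}
M. Izumi and H. Matui,
\textit{Poly-$\Z$ group actions on Kirchberg algebras I},
Int. Math. Res. Not. (2021), arXiv:1810.05850.

\bibitem[K]{K}
A. Kishimoto,
\textit{Outer automorphisms and reduced crossed products of simple $C^*$-algebras},
Comm. Math. Phys. 81 (1981), 429--435.

\bibitem[M]{M}
H. Matui,
\textit{Classification of outer actions of $\Z^N$ on $\Ot$},
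Adv. Math. 217 (2008), 2872--2896.

\bibitem[N]{N}
H. Nakamura,
\textit{Aperiodic automorphisms of nuclear purely infinite simple $C^*$-algebras},
Ergodic Theory Dynam. Systems 20 (2000), 1749--1765.

\bibitem[O]{O}
A. Ocneanu,
\textit{Actions of discrete amenable groups on von Neumann algebras},
Lecture Notes in Math. 1138, Springer, 1985.

\bibitem[P]{P}
N. C. Phillips,
\textit{Approximate unitary equivalence of homomorphisms from odd Cuntz algebras},
Fields Inst. Commun. 13 (1997), 243--255.

\bibitem[R1]{R1}
M. R\o rdam,
\textit{Classification of inductive limits of Cuntz algebras},
J. Reine Angew. Math. 440 (1993), 175--200.

\bibitem[R2]{R2}
M. R\o rdam,
\textit{A short proof of Elliott's theorem: $\Ot\otimes\Ot\cong\Ot$},
C. R. Math. Rep. Acad. Sci. Canada 16 (1994), 31--36.

\bibitem[R3]{R3}
M. R\o rdam,
\textit{Classification of nuclear, simple $C^*$-algebras},
Encyclopaedia Math. Sci. 126, Springer, 2002, 1--145.

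\bibitem[Su]{Su}
Y. Suzuki,
\textit{Equivariant $\Ot$-absorption theorem for exact groups},
Compos. Math. 157 (2021), arXiv:2004.09461.

\bibitem[S1]{S1}
G. Szab\'o,
\textit{Strongly self-absorbing $C^*$-dynamical systems},
Trans. Amer. Math. Soc. 370 (2018), 99--130, arXiv:1509.08380.

\bibitem[S2]{S2}
G. Szab\'o,
\textit{Equivariant Kirchberg-Phillips-type absorption for amenable group actions},
Comm. Math. Phys. 361 (2018), arXiv:1610.05939.

\bibitem[S3]{S3}
G. Szab\'o,
\textit{Actions of certain torsion-free elementary amenable groups on
strongly self-absorbing $C^*$-algebras},
Comm. Math. Phys. 371 (2019), arXiv:1807.03020.

\end{thebibliography}

\end{document}
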